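\documentclass[12pt, DIV=15]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}

\title{Anti-classification for torus flows\\ with three stopping points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Goncharuk's theorem: neither smooth nor real-analytic vector fields on the two-torus can be classified up to orbital topological equivalence by a Borel function with values in a Polish space. One explicit family of trigonometric polynomials covers both cases. It consists of irrational linear flows stopped at three points. The proof needs no Poincar\'e maps, no gluing of phase portraits, and no computer assistance.
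\end{abstract}

\section{Introduction}

Some classes of dynamical systems are classified by a single number. The model example is due to Poincar\'e: a minimal circle homeomorphism is determined, up to orientation-preserving conjugacy, by its rotation number. \emph{Anti-classification} theorems assert that for other classes no invariant of this kind exists.

In ergodic theory, M.~Foreman, D.~Rudolph, and B.~Weiss \cite{FRW} showed that isomorphic pairs of ergodic transformations do not even form a Borel set. For topological conjugacy, M.~Foreman and A.~Gorodetski \cite{FG} ruled out complete Borel numerical invariants for diffeomorphisms in dimensions two and higher, and B.~Peng \cite{Peng} ruled out a classification of minimal homeomorphisms of the two-torus by countable structures. This note concerns the anti-classification theorem for flows, obtained by N.~Goncharuk \cite{Gon}.

Put $T^2=\bbR^2/\bbZ^2$. We write $\mathcal V^2(T^2)$ and $\mathcal V^\omega(T^2)$ for the spaces of $C^2$ and of real-analytic vector fields on $T^2$. The first space has the $C^2$ topology. The second may be given any topology in which the linear operations are continuous, for instance the $C^2$, the $C^\infty$, or the usual inductive limit topology.

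\begin{definition}
An \emph{orbital topological equivalence} between vector fields $v$ and $v'$ on $T^2$ is a homeomorphism of $T^2$, homotopic to the identity, that maps each oriented orbit of $v$ onto an oriented orbit of $v'$. If one exists, we write $v\sim v'$.
\end{definition}

The following statement combines the two main theorems of \cite{Gon}.

\begin{theorem}[Goncharuk]
\label{th-main}
Let $\mathcal V$ be either $\mathcal V^2(T^2)$ or $\mathcal V^\omega(T^2)$, and let $Y$ be a Polish space. No Borel map $g\colon\mathcal V\to Y$ satisfies
\[
v\sim v'\iff g(v)=g(v')\qquad\text{for all }v,v'\in\mathcal V.
\]
\end{theorem}

We keep the strategy of \cite{Gon}: put obstacles into an irrational flow, and show that their relative position is an invariant exactly modulo an irrational rotation. In \cite{Gon}, the obstacles are cells bounded by separatrix connections. The invariant is extracted from Poincar\'e maps on topological transversals, and equivalences are assembled from pieces. The analytic case requires a second, Hamiltonian family, whose phase portraits are verified numerically.

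Here the obstacles are points: we multiply a constant vector field by a nonnegative function with three zeros. This simplifies all three steps. The family is analytic from the start. Its orbits lie on straight lines, so the invariant is read off from a linear function (Lemma~\ref{lem-rigid}). Finally, the required equivalences are time-$t$ maps of one auxiliary flow (Lemma~\ref{lem-slide}).

Stopped irrational flows are classical. The case of one stopping point goes back to W.~Stepanoff \cite{Step} and J.~Oxtoby \cite{Oxt}, and M.~Andersson and P.-A.~Guih\'eneuf \cite{AG} studied how time averages depend on the relative position of several such points. Distinguished orbits of a rotation are also a familiar kind of invariant, from the classification of Denjoy and Cherry flows; see \cite{AZ,Ar}. The contribution of this note is to combine these ideas into a direct proof of Theorem~\ref{th-main}.

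\begin{remark}
A further result of \cite{Gon} is that the smooth examples constructed there occur, up to equivalence, in generic 7-parameter families. Our vector fields have degenerate zeros, and we do not reprove that result.
\end{remark}

\section{Preliminaries: reduction to a circle rotation}

Fix any irrational number $\phi$. The group $\Gamma=\bbZ+\phi\bbZ$ is countable and dense in $\bbR$. Let
\[
X=(\bbR\setminus\Gamma)/\bbZ
\]
be the circle with the orbit $\{n\phi\}_{n\in\bbZ}$ removed. Points $\rho,\sigma\in X$ are called \emph{$E_\phi$-equivalent} if $\rho-\sigma\in\Gamma$, that is, if they lie on one orbit of the rotation by $\phi$.

The next proposition is the standard ergodicity obstruction to classification, cf.\ \cite{HKL}. We include the usual proof.

\begin{proposition}
\label{prop-erg}
There is no Borel map $G$ from $X$ to a Polish space $Y$ whose nonempty level sets are the $E_\phi$-classes.
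\end{proposition}

\begin{proof}
A Borel subset of the circle that is invariant under the rotation by $\phi$ has Lebesgue measure $0$ or $1$. Indeed, the Fourier coefficients of its indicator satisfy $c_k=e^{2\pi ik\phi}c_k$, so they vanish for $k\ne0$.

Suppose that $G$ exists, and let $\{U_n\}$ be a countable base of $Y$. For each $n$, one of the invariant sets $G^{-1}(U_n)$ and $G^{-1}(Y\setminus U_n)$ has measure $1$; call it $A_n$. The sets $U_n$ separate points, so $G$ is constant on $\bigcap_n A_n$. This intersection has measure $1$, whereas every $E_\phi$-class is countable.
\end{proof}

It is therefore enough to find a Borel reduction of $E_\phi$ to $\sim$. We will find a continuous one.

\begin{theorem}
\label{th-family}
There are real-analytic vector fields $v_\rho$ on $T^2$, depending continuously on $\rho\in\bbR/\bbZ$ both in $\mathcal V^2(T^2)$ and in $\mathcal V^\omega(T^2)$, such that
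\[
v_\rho\sim v_\sigma\iff\rho-\sigma\in\Gamma\qquad\text{for all }\rho,\sigma\in X.
\]
\end{theorem}

Theorem~\ref{th-main} follows: if $g$ were a complete Borel invariant, then $G(\rho)=g(v_\rho)$ would contradict Proposition~\ref{prop-erg}. The remaining sections define the family and verify the two implications.

\section{The family $v_\rho$ and its orbits}
\label{sec-family}

Let $e=(\phi,1)$. For $a\in\bbR$, the nonnegative function
\[
f_a(x,y)=\sin^2\pi(x-a)+\sin^2\pi y
\]
on $T^2$ vanishes only at the point $p_a=(a,0)$. Define
\[
\boxed{\;w=f_0\,f_\phi\,e,\qquad v_\rho=f_\rho\,w.\;}
\]
The components of these fields are trigonometric polynomials. Moreover, expanding $f_\rho$ gives $v_\rho=w_0+(\cos2\pi\rho)\,w_1+(\sin2\pi\rho)\,w_2$ with fixed analytic fields $w_0,w_1,w_2$. Thus $\rho\mapsto v_\rho$ is continuous in both spaces.

Let $L_a=\{p_a+se\mid s\in\bbR\}\subset T^2$ be the orbit of $p_a$ under the constant field $e$; we call it a \emph{line}. The linear function
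\[
\ell(x,y)=x-\phi y
\]
has kernel $\bbR e$ and maps $\bbZ^2$ onto $\Gamma$. Consequently,
\begin{equation}
\label{eq-line}
z\in\bbR^2\text{ projects to a point of }L_a\iff\ell(z)\in a+\Gamma.
\end{equation}
So the lines partition the torus, each of them is dense, and $L_a=L_b$ if and only if $a-b\in\Gamma$.

For $\rho\in X$, the field $v_\rho$ has exactly three zeros. Two of them, $p_0$ and $p_\phi$, lie on $L_0$. The third one, $p_\rho$, lies on the different line $L_\rho$.

\begin{lemma}
\label{lem-orbits}
Let $F\ge0$ be a smooth function on $T^2$ with finitely many zeros. The orbits of the field $Fe$ are these zeros and the open intervals into which they cut the lines, oriented by $e$. In particular, a line without zeros is a single orbit, and the oriented orbits depend only on the zero set of $F$.
\end{lemma}

\begin{proof}
In the coordinate $s$ on $L_a$, the motion is given by $\dot s=F(p_a+se)$. A solution that starts in a maximal interval where the right-hand side is positive stays there and increases. Any finite limit of this solution as $t\to\pm\infty$ is a zero of the right-hand side, so the solution covers the whole interval.
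\end{proof}

\section{Equivalence of vector fields implies $E_\phi$-equivalence}

\begin{lemma}
\label{lem-rigid}
If $\rho,\sigma\in X$ and $v_\rho\sim v_\sigma$, then $\rho-\sigma\in\Gamma$.
\end{lemma}

\begin{proof}
Let $H$ be an equivalence between $v_\rho$ and $v_\sigma$, and let $\hat H\colon\bbR^2\to\bbR^2$ be a lift of $H$. Since $H$ is homotopic to the identity, $\hat H(z)-z$ is $\bbZ^2$-periodic. Hence
\[
u(z)=\ell(\hat H(z))-\ell(z)
\]
is a well-defined continuous function on $T^2$.

Choose a line $L_a$ other than $L_0$ and $L_\rho$. By Lemma~\ref{lem-orbits}, it is an orbit of $v_\rho$, and its image, being an orbit of $v_\sigma$, lies in some line $L_b$. By \eqref{eq-line}, the continuous function $s\mapsto\ell(\hat H((a,0)+se))$ takes values in the countable set $b+\Gamma$, so it is constant. Since $\ell((a,0)+se)=a$ is constant as well, $u$ is constant on the dense set $L_a$. Thus $u$ equals a constant $c$ on the whole torus, and \eqref{eq-line} gives
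\[
H(L_r)\subset L_{r+c}\qquad\text{for all }r\in\bbR.
\]

The map $H$ is injective and takes zeros to zeros, as they are the one-point orbits. At most one of $p_0,p_\phi$ goes to $p_\sigma$, so at least one of them stays on $L_0$. Therefore $c\in\Gamma$, and $H$ maps every line into itself. In particular, $H(p_\rho)$ is a zero of $v_\sigma$ on the line $L_\rho\ne L_0$. It can only be $p_\sigma$, whence $L_\sigma=L_\rho$.
\end{proof}

\section{$E_\phi$-equivalence implies equivalence of vector fields}

\begin{lemma}
\label{lem-slide}
If $\rho,\sigma\in X$ and $\rho-\sigma\in\Gamma$, then $v_\rho\sim v_\sigma$.
\end{lemma}

\begin{proof}
The line $L_\rho=L_\sigma$ contains no zeros of $w$, so it is a single orbit of $w$ by Lemma~\ref{lem-orbits}. Hence for some $t\in\bbR$, the time-$t$ map $H$ of $w$ takes $p_\rho$ to $p_\sigma$. This map is a diffeomorphism isotopic to the identity, and $H_*w=w$. It takes the oriented orbits of $v_\rho$ to those of
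\[
H_*v_\rho=(f_\rho\circ H^{-1})\,w.
\]
Both $H_*v_\rho$ and $v_\sigma$ are nonnegative multiples of $e$ that vanish exactly at $p_0,p_\phi,p_\sigma$. By Lemma~\ref{lem-orbits}, they have the same oriented orbits. So $H$ is an equivalence between $v_\rho$ and $v_\sigma$.
\end{proof}

With Lemmas~\ref{lem-rigid} and~\ref{lem-slide}, Theorem~\ref{th-family} is proved, and so is Theorem~\ref{th-main} in both the $C^2$ and the analytic case.

\begin{remark}
The diffeomorphism $H$ in Lemma~\ref{lem-slide} is real-analytic, because $w$ is. Hence Theorems~\ref{th-main} and~\ref{th-family} also hold if equivalences are required to be $C^r$ diffeomorphisms, for any $r\in\{1,2,\dots,\infty,\omega\}$.
\end{remark}

\end{document}
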